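\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Precise Upper Tail Deviations for Unitary Ensembles:\\ a Proof by Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Eichelsbacher, Kriecherbauer and Sch\"uler on the upper tail of the largest eigenvalue of unitary invariant ensembles with a convex, real analytic potential. It covers moderate, large and superlarge deviations, with the original error bounds. The known proof rests on a Riemann--Hilbert analysis of the orthogonal polynomials. Here we move the zeros of the sum of two consecutive Hermite polynomials by the monotone map that carries the semicircle law to the equilibrium measure. The Lagrange polynomials for the resulting nodes are orthogonal up to a relative error $\cO(1/N)$, and this determines the Christoffel--Darboux kernel on the diagonal. The tools are the Hermite recurrences and Cauchy's formula. In the superlarge regime no hypothesis on the analytic continuation of the potential near infinity is needed.
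\end{abstract}

\section{Introduction}

\subsection{The ensemble and the standing assumptions}

The subject of this paper is the largest component $\lambda_{\max}$ of a random vector $\lambda\in\R^N$ whose law $\mathbb P_{N}$ has the density
\[
Z_N^{-1}\prod_{j<k}(\lambda_k-\lambda_j)^2\prod_{j=1}^N e^{-NV(\lambda_j)}.
\]
This is the eigenvalue distribution of a unitary invariant ensemble of Hermitian matrices. As in \cite{EKS}, we say that $V\colon\R\to\R$ satisfies (\textbf{GA}) if it is real analytic, $V'$ is strictly increasing, and $V(x)\to\infty$ as $|x|\to\infty$. Such a function grows at least linearly.

Let $p_0,p_1,\dots$ be the orthonormal polynomials for the weight $e^{-NV}$. The $\lambda_j$ form a determinantal point process with kernel
\[
K_N(x,y)=\sum_{j=0}^{N-1}p_j(x)p_j(y)\,e^{-N(V(x)+V(y))/2}.
\]
In particular, the first two correlation functions are $K_N(x,x)$ and $K_N(x,x)K_N(y,y)-K_N(x,y)^2$, see \cite[Chapter~5]{Deift}.

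\subsection{Equilibrium measure and rate function}

We use the classical description of the equilibrium measure $\mu$ of a convex potential, see \cite[Chapter~6]{Deift} and \cite[Section~2]{KSSV}. Under (\textbf{GA}) it is a probability measure on an interval $[a,b]$, given by
\begin{equation}\label{mu}
\mathrm d\mu(x)=\frac1{2\pi}\sqrt{(b-x)(x-a)}\,G(x)\dd x,\qquad
G(x)=\frac1\pi\int_a^b\frac{V'(x)-V'(s)}{x-s}\frac{\mathrm ds}{\sqrt{(b-s)(s-a)}}.
\end{equation}
The function $G$ is real analytic and positive on $\R$. There is a constant $l$ such that
\begin{equation}\label{eta}
\eta(x):=V(x)-2\int\log|x-s|\dd\mu(s)-l
\end{equation}
vanishes on $[a,b]$. Outside this interval,
\begin{equation}\label{etaprime}
\eta'(x)=\pm\sqrt{(x-a)(x-b)}\,G(x),
\end{equation}
with the upper sign for $x>b$ and the lower sign for $x<a$. It follows that $\eta$ is positive off $[a,b]$ and grows at least linearly. Differentiating \eqref{eta} twice shows that $\eta''>0$ on $(b,\infty)$.

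\subsection{Precise deviations results}

For $x>b$ put
\[
\kappa_N(x):=\frac{b-a}{8\pi}\frac{e^{-N\eta(x)}}{(x-a)(x-b)},\qquad
\cF_N(x):=\frac{\kappa_N(x)}{N\eta'(x)},\qquad
\eps_N(x):=\frac1N\Big(\frac{x-a}{x-b}\Big)^{3/2}.
\]
The first theorem is \cite[Theorem~1.1]{EKS}. It covers moderate and large deviations.

\begin{Theorem}\label{main}
Let $V$ satisfy $(\mathbf{GA})$. Then, uniformly for $N\ge1$ and for $t$ in bounded subsets of $(b,\infty)$,
\[
\mathbb P_N(\lambda_{\max}>t)=\cF_N(t)\left(1+\cO\Big(\frac1{N(t-b)^{3/2}}\Big)\right).
\]
\end{Theorem}

The second theorem concerns superlarge deviations. It is \cite[Theorem~1.5]{EKS} with one hypothesis removed. In that paper $V$ is also required to continue analytically to a region $\{\operatorname{Re}z>x_0,\ |\operatorname{Im}z|<(\operatorname{Re}z)^{-n}\}$, with a linear lower bound on $\operatorname{Re}V$ there.

\begin{Theorem}\label{super}
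Let $V$ satisfy $(\mathbf{GA})$ and $V''(x)/V'(x)^2=\cO(1)$ as $x\to\infty$. Then, for large $N$ and uniformly for $t\ge b+1$,
\[
\mathbb P_N(\lambda_{\max}>t)=\cF_N(t)\big(1+\cO(1/N)\big).
\]
\end{Theorem}

Both follow quickly from one estimate for the kernel, whose proof is the real content of this paper. Note that $\eps_N$ is decreasing and $\eps_N>1/N$, so the condition below forces $N$ to be large.

\begin{Theorem}\label{kernel}
Let $V$ satisfy $(\mathbf{GA})$. There is $c_0>0$ such that, uniformly for all $N$ and all $x>b$ with $\eps_N(x)\le c_0$,
\[
K_N(x,x)=\kappa_N(x)\big(1+\cO(\eps_N(x))\big).
\]
\end{Theorem}

\subsection{Earlier work and the idea of the proof}

For bounded $x$, Theorem~\ref{kernel} is due to Kriecherbauer, Schubert, Sch\"uler and Venker \cite[Theorem~1.5(ii)]{KSSV}. For unbounded $x$ it was proved in \cite[Theorem~A.1]{EKS} under the additional hypothesis mentioned above; see also \cite{Diss}. These proofs follow the nonlinear steepest descent analysis of \cite{DKMVZ}. They involve a matrix Riemann--Hilbert problem, the opening of lenses, a global parametrix and two Airy parametrices, and the inversion of a singular integral operator. Recent refinements of the edge asymptotics \cite{LMZ} use the same method. For Gaussian $\beta$-ensembles the right tail has also been studied through loop equations \cite{BN}.

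Our starting point is the extremal property
\begin{equation}\label{extremal}
K_N(x,x)=\max\Big\{\frac{g(x)^2}{\int_\R g^2}\ :\ g=p\,e^{-NV/2},\ \ p\ne0\text{ a real polynomial},\ \deg p<N\Big\},
\end{equation}
which is the Cauchy--Schwarz inequality in the basis $(p_j)$. To evaluate the maximum with a relative error $\cO(1/N)$, it suffices to have a basis that is orthogonal up to this relative error. We write down such a basis explicitly. It consists of the Lagrange polynomials for the nodes $T(y_1),\dots,T(y_N)$, where the $y_j$ are the zeros of the sum $H_N+H_{N-1}$ of two Hermite polynomials and $T$ transports the semicircle law to $\mu$. The polynomials $p_j$ themselves are never analysed, and no asymptotic formula for Hermite polynomials is quoted.

Several ingredients are borrowed. The map $T$ and the identity \eqref{transport} below are taken from Shcherbina's work on bulk universality \cite{Shch}; a related transport method is developed in \cite{BFG}. Combining \eqref{extremal} with polynomials whose zeros discretize $\mu$ is a standard technique for Christoffel functions, see Totik \cite{Totik1,Totik2}. For an approach to the soft edge through Christoffel functions see Levin and Lubinsky \cite{LL}. The exact orthogonality of Lagrange polynomials at the zeros of a quasi-orthogonal polynomial belongs to the classical theory of Gauss quadrature \cite{Freud}, and the appendix uses the familiar Riccati form of the WKB method. The passage from the kernel to the tail follows the plan of \cite{EKS}. What we have not found in the literature is the almost orthogonality at the transported nodes, Lemma~\ref{gram}.

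\subsection{Overview of the paper}

Section~\ref{sec2} derives Theorems~\ref{main} and~\ref{super} from Theorem~\ref{kernel}, which is proved in Section~\ref{sec3}. Two lemmas that involve only Hermite polynomials are proved in the appendix.

The three theorems keep their form under an increasing affine change of variable, so \emph{from now on} $[a,b]=[-2,2]$. Let
\[
q(z):=\Big(\frac{z-2}{z+2}\Big)^{1/2},\qquad z\in\mathbb C\setminus[-2,2],\qquad q(\infty)=1.
\]
Then $\eps_N=1/(Nq^3)$ and $q'=2q/(z^2-4)$. The positive constants $c$, $C$, and those implied by $\cO$ and $\asymp$, depend only on $V$ and on objects declared to be fixed. Contours are positively oriented.

\section{Proof of Theorems \ref{main} and \ref{super}}\label{sec2}

Fix a set $J\subset(2,\infty)$ which is bounded, or take $J=(2,\infty)$ if $V''/(V')^2=\cO(1)$ at $+\infty$. We first compute the expected number $I_N(t):=\int_t^\infty K_N(x,x)\dd x$ of points to the right of $t$.

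\begin{Lemma}\label{laplace}
Uniformly for $t\in J$ with $\eps_N(t)\le c_0$ we have $I_N(t)=\cF_N(t)\big(1+\cO(\eps_N(t))\big)$.
\end{Lemma}

\begin{proof}
Differentiation gives $-\cF_N'=(1+\theta/N)\kappa_N$, where
\[
\theta(x):=\frac1{\eta'(x)}\Big(\frac{2x}{x^2-4}+\frac{\eta''(x)}{\eta'(x)}\Big)>0.
\]
The function $(x^2-4)\eta'(x)$ is increasing, so $\cF_N(\infty)=0$ and
\begin{equation}\label{parts}
\cF_N(t)=\int_t^\infty\kappa_N\dd x+\frac1N\int_t^\infty\theta\kappa_N\dd x .
\end{equation}
Both terms are positive. We claim that the second is $\cO(\eps_N(t)\cF_N(t))$.

By \eqref{etaprime}, $\theta/N=\cO(\eps_N)$ on bounded subsets of $(2,\infty)$. If $J$ is bounded, we split the last integral at $S:=\sup J+1$. By \eqref{parts} the two parts contribute at most $C\eps_N(t)\cF_N(t)$ and $\cF_N(S)$. Since
\[
\cF_N(S)/\cF_N(t)\le e^{-N(\eta(S)-\eta(S-1))}=\cO(1/N),
\]
the claim holds in this case.

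Now let $J=(2,\infty)$. As $x\to\infty$, \eqref{eta} gives $\eta'-V'\to0$ and $\eta''-V''\to0$, while $V'\ge c$. So $\theta$ is bounded at infinity, $\theta/N=\cO(\eps_N)$ holds on all of $(2,\infty)$, and the claim follows again.

Finally, $I_N(t)=\big(1+\cO(\eps_N(t))\big)\int_t^\infty\kappa_N\dd x$ by Theorem~\ref{kernel}, because $\eps_N$ is decreasing.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{super}]
Let $X$ be the number of points in $(t,\infty)$. Then $X-\frac12X(X-1)\le\mathbf 1_{X\ge1}\le X$, and the formula for the second correlation function gives $\mathbb E[X(X-1)]\le I_N(t)^2$. Hence
\[
I_N(t)-\tfrac12I_N(t)^2\le\mathbb P_N(\lambda_{\max}>t)\le I_N(t).
\]
The increasing function $(t^2-4)\eta'(t)$ is comparable to $q(t)^3$ on bounded subsets of $(2,\infty)$. Thus $\cF_N=\cO(\eps_N)$ on $(2,\infty)$, and Lemma~\ref{laplace} yields
\begin{equation}\label{tail}
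\mathbb P_N(\lambda_{\max}>t)=\cF_N(t)\big(1+\cO(\eps_N(t))\big),\qquad t\in J,\quad\eps_N(t)\le c_0 .
\end{equation}
This contains Theorem~\ref{super}.

For bounded $J$ we have $\eps_N(t)\asymp N^{-1}(t-2)^{-3/2}$, so it remains to extend \eqref{tail} to the case $\eps_N(t)>c_0$. There $N\eta(t)\le CN(t-2)^{3/2}\le C$, and so $\cF_N(t)\asymp\eps_N(t)>c_0$. The quotient $\mathbb P_N(\lambda_{\max}>t)/\cF_N(t)$ is therefore bounded, which is enough for \eqref{tail}.
\end{proof}

\section{Proof of Theorem \ref{kernel}}\label{sec3}

\subsection{The Gaussian nodes}

Let $H_n$ be the monic orthogonal polynomials for the weight $e^{-Ny^2/2}$. They satisfy
\[
H_n'=nH_{n-1},\qquad yH_n=H_{n+1}+\frac nN H_{n-1},\qquad
h_n:=\int_\R H_n^2e^{-Ny^2/2}\dd y=\sqrt{\frac{2\pi}N}\,\frac{n!}{N^n}.
\]
In particular $h:=h_N=h_{N-1}$, and $he^N=2\pi(1+\cO(1/N))$ by Stirling's formula. Set
\[
\psi_n:=h_n^{-1/2}H_ne^{-Ny^2/4},\qquad u:=\psi_N+\psi_{N-1},\qquad v:=\psi_N-\psi_{N-1}.
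\]
The recurrences give $\psi_N'=N(\psi_{N-1}-\frac y2\psi_N)$ and $\psi_{N-1}'=N(\frac y2\psi_{N-1}-\psi_N)$. Hence
\begin{equation}\label{ode}
u'=-\frac N2(y+2)v,\qquad v'=-\frac N2(y-2)u,\qquad(\psi_N\psi_{N-1})'=-Nuv .
\end{equation}

The polynomial $H:=H_N+H_{N-1}$ is the characteristic polynomial of the symmetric tridiagonal matrix with diagonal $(0,\dots,0,-1)$ and off-diagonal entries $\sqrt{n/N}$, $1\le n<N$. All absolute row sums of this matrix are less than $2$. So $u$ has $N$ simple zeros $y_1,\dots,y_N$, and they lie in $(-2,2)$. The zeros of $v(y)=(-1)^Nu(-y)$ are the $-y_j$. By the first equation in \eqref{ode}, $v(y_j)\ne0$, and the residues of $v/u$ can be read off:
\begin{equation}\label{qN}
q_N(z):=\frac{v(z)}{u(z)}=1-\frac{2H_{N-1}(z)}{H(z)}=1-2\sum_{j=1}^N\frac{w_j}{z-y_j},\qquad w_j:=\frac1{N(2+y_j)}>0 .
\end{equation}
Letting $z\to\infty$ shows that $\sum_jw_j=1$.

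Let $\mathrm d\sigma(s)=\frac1{2\pi}\sqrt{4-s^2}\dd s$ be the semicircle law. We recall that
\begin{equation}\label{sc}
\int\frac{\mathrm d\sigma(s)}{z-s}=\frac{z-(z+2)q(z)}2,\qquad
2\int\log|y-s|\dd\sigma(s)=\frac{y^2}2-1\quad(|y|\le2).
\end{equation}
Define the signed measure $\tau_N$, of total mass zero, by
\begin{equation}\label{tau}
\sum_{j=1}^N\delta_{y_j}=N\sigma+\tfrac14(\delta_{-2}-\delta_2)+\tau_N .
\end{equation}
The next lemma says that $\tau_N$ is small. The correction to $N\sigma$ thus sits at the two endpoints only, which is the reason for working with $H$ and not with $H_N$. For $0<\delta\le r\le1$ we use the rectangles
\[
R(r,\delta):=\{z:\ -2-r\le\operatorname{Re}z\le2+\delta,\ |\operatorname{Im}z|\le r\},\qquad D(r):=R(r,r).
\]

\begin{Lemma}\label{riccati}
Fix $r\in(0,1]$. There is $C_0$ such that the following holds for all $\delta\in(0,r]$ with $N\delta^{3/2}\ge C_0$.
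\begin{enumerate}
\item[(a)] On $\partial R(r,\delta)$ we have $q_N(z)=q(z)\big(1+\cO(N^{-1}|z-2|^{-3/2})\big)$ and $|q_N(z)|\ge\frac12|q(z)|$.
\item[(b)] For $f$ analytic near $R(r,\delta)$ we have $\big|\int f\dd\tau_N\big|\le CN^{-1}\delta^{-1/2}\max_{R(r,\delta)}|f'|$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{quad}
Fix $r\in(0,\frac14]$ and a smooth function $\chi\colon\R\to[0,1]$ that equals $1$ for $|y|\le2+2r$ and $0$ for $|y|\ge2+3r$. Let $f$ be analytic near $D(4r)$ and put $\Phi(z):=f(z)/((z-y_j)(z-y_k))$. Then, for large $N$ and uniformly in $f$, $j$, $k$,
\[
\int_\R\chi u^2\Phi\dd y=\mathbf 1_{j=k}\frac{f(y_j)}{w_j}+\frac1{2\pi i}\oint_{\partial D(r)}\frac{\Phi(z)}{q(z)}\dd z+\cO\Big(\frac1N\max_{D(4r)}|f|\Big).
\]
\end{Lemma}

Both lemmas are proved in the appendix.

\subsection{Transport of the nodes}

Define $T\colon[-2,2]\to[-2,2]$ by $\mu([T(y),2])=\sigma([y,2])$. Then $T(\pm2)=\pm2$, and $\mu$ is the image of $\sigma$ under $T$. By \eqref{mu}, the function $\mu([x,2])$ is analytic with negative derivative on $(-2,2)$. Near $2$ it equals $(2-x)^{3/2}$ times a positive analytic function, so its power $2/3$ continues analytically with a simple zero at $2$. The same is true for $\sigma$, and similarly at $-2$. By the inverse function theorem, $T$ is analytic near $[-2,2]$, with $T'>0$ on this interval.

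Fix $r\in(0,\frac14]$ so small that $T$ is analytic near $D(4r)$ and $T'$ maps $D(4r)$ into a compact convex subset of $\{\zeta\neq0:|\arg\zeta|\le\pi/4\}$. For $z,s\in D(4r)$ the difference quotient
\[
T[z,s]:=\frac{T(z)-T(s)}{z-s}=\int_0^1T'(s+t(z-s))\dd t
\]
lies in the same set. So $T$ is injective on $D(4r)$, and $\log T[z,s]$ is analytic with bounded derivatives. For real $y\in D(4r)$ we have
\begin{equation}\label{transport}
2\int\log T[y,s]\dd\sigma(s)=V(T(y))-l-\Big(\frac{y^2}2-1\Big).
\end{equation}
Indeed, on $[-2,2]$ this follows from $\eta(T(y))=0$ and \eqref{sc}, and both sides are real analytic.

Our nodes are $x_j:=T(y_j)$, and the corresponding weighted polynomial is
\[
W(x):=(he^N)^{-1/2}\,e^{-N(V(x)-l)/2}\prod_{j=1}^N(x-x_j).
\]
We also put
\begin{equation}\label{alpha}
\alpha(z):=\Big(\frac{T[z,-2]}{T[z,2]}\Big)^{1/2}\quad\text{on }D(4r),\qquad\text{so that}\qquad
\alpha(z)=\frac{q(z)}{q(T(z))}\quad\text{on }D(4r)\setminus[-2,2].
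\end{equation}
The second formula is clear for real $z>2$ and extends by analyticity.

To each $x>2$ we attach a rectangle. Define $\hat x\in(2,2+2r]$ by $T(\hat x)=\min\{x,T(2+2r)\}$, and set $\delta:=(\hat x-2)/2$ and $R_x:=R(r,\delta)$. Then $\delta\asymp\min\{1,x-2\}\asymp q(x)^2$. Thus $N^{-1}\delta^{-3/2}\asymp\eps_N(x)$, and Lemma~\ref{riccati} applies to $R_x$ when $\eps_N(x)\le c_0$ with $c_0$ small. For $z\in R_x$ write
\[
x-T(z)=\big(x-T(\hat x)\big)+T[\hat x,z]\,(\hat x-z).
\]
The first term is nonnegative. The second has argument in $[-\frac{3\pi}4,\frac{3\pi}4]$, because $\operatorname{Re}(\hat x-z)\ge\delta$. Hence $x-T(z)\notin(-\infty,0]$, and
\begin{equation}\label{dist}
|x-T(z)|\ge c\big(x-T(\hat x)+|\hat x-z|\big)\ge c'\big(x-2+|z-2|\big),\qquad z\in R_x .
\end{equation}

\begin{Lemma}\label{W}
Let $N$ be large.
\begin{enumerate}
\item[(a)] For real $y\in D(4r)$ we have $W(T(y))^2=u(y)^2\alpha_N(y)$, where $\alpha_N$ is analytic near $D(4r)$ and $\alpha_N=\alpha\,(1+\cO(1/N))$ on $D(4r)$.
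\item[(b)] For $x>2$ with $\eps_N(x)\le c_0$ we have
\[
W(x)^2=\frac{e^{-N\eta(x)}}{2\pi q(x)}\big(1+\cO(\eps_N(x))\big).
\]
The same holds for $x\le T(-2-2r)$, with the error $\cO(1/N)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $\prod_j(T(y)-x_j)=H(y)\prod_jT[y,y_j]$, formulas \eqref{transport} and \eqref{tau} give the stated identity with
\[
\alpha_N(z):=\exp\Big(2\sum_j\log T[z,y_j]-2N\int\log T[z,s]\dd\sigma(s)\Big)=\alpha(z)\exp\Big(2\int\log T[z,s]\dd\tau_N(s)\Big).
\]
The last integral is $\cO(1/N)$ by Lemma~\ref{riccati}(b) with $\delta=r$.

(b) For real $x$ with $|x|>2$, formulas \eqref{eta} and \eqref{tau} give
\[
W(x)^2=\frac{e^{-N\eta(x)}}{he^Nq(x)}\exp\Big(2\int\log|x-T(s)|\dd\tau_N(s)\Big).
\]
Let $x>2$. By \eqref{dist}, the function $f(z)=\log(x-T(z))$ is analytic near $R_x$ and satisfies $|f'|\le C/\delta$ on $R_x$. By Lemma~\ref{riccati}(b) the integral is $\cO(N^{-1}\delta^{-3/2})=\cO(\eps_N(x))$. For $x\le T(-2-2r)$ the argument leading to \eqref{dist}, with $-2-2r$ in place of $\hat x$, shows that $f(z)=\log(T(z)-x)$ is analytic near $D(r)$ with $|f'|\le C$ there. So the integral is $\cO(1/N)$.
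\end{proof}

\subsection{Almost orthogonality}

The functions $\varphi_j(x):=W(x)/(x-x_j)$ are multiples of the Lagrange polynomials for the nodes $x_j$, multiplied by $e^{-NV/2}$. They form a basis of the space appearing in \eqref{extremal}. Let $\gamma:=T'/\alpha$. This function is analytic near $D(4r)$, and $\gamma\asymp1$ on $[-2,2]$.

\begin{Lemma}\label{gram}
For large $N$, uniformly in $(t_1,\dots,t_N)\in\R^N$,
\[
\int_\R\Big(\sum_jt_j\varphi_j\Big)^2\dd x=\big(1+\cO(1/N)\big)\sum_j\frac{t_j^2}{\gamma(y_j)w_j}.
\]
\end{Lemma}

\begin{proof}
Take $\chi$ as in Lemma~\ref{quad}, and extend $\tilde\chi:=\chi\circ T^{-1}$ by zero to $\R$. On the support of $1-\tilde\chi$ we have $|x-x_j|\ge c$, and $W^2\le Ce^{-N\eta}$ by Lemma~\ref{W}(b). Since $\eta(x)\ge c|x|$ there, $\int(1-\tilde\chi)\varphi_j\varphi_k\dd x=\cO(e^{-cN})$.

In $\int\tilde\chi\varphi_j\varphi_k\dd x$ we substitute $x=T(y)$. By Lemma~\ref{W}(a) we obtain the integral of Lemma~\ref{quad} for the uniformly bounded function
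\[
f(z)=\frac{\alpha_N(z)T'(z)}{T[z,y_j]\,T[z,y_k]}.
\]
Therefore
\[
\int_\R\varphi_j\varphi_k\dd x=\mathbf 1_{j=k}\frac{\alpha_N(y_j)}{T'(y_j)w_j}+\frac1{2\pi i}\oint_{\partial D(r)}\frac{\alpha_N(z)T'(z)\dd z}{q(z)(T(z)-x_j)(T(z)-x_k)}+\cO(1/N).
\]
Replacing $\alpha_N$ by $\alpha$ in the contour integral costs $\cO(1/N)$. By \eqref{alpha}, the substitution $\xi=T(z)$ then turns it into
\[
\oint_{T(\partial D(r))}\frac{\mathrm d\xi}{q(\xi)(\xi-x_j)(\xi-x_k)}=0,
\]
as the integrand is analytic off $[-2,2]$ and is $\cO(\xi^{-2})$ at infinity. So the Gram matrix is a diagonal matrix with entries $(1+\cO(1/N))/(\gamma(y_j)w_j)$, plus a matrix all of whose entries are $\cO(1/N)$. Since $\sum_jw_j=1$, the quadratic form of the latter is bounded by
\[
\frac CN\Big(\sum_j|t_j|\Big)^2\le\frac CN\sum_j\frac{t_j^2}{w_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Let $x>2$ and $\eps_N(x)\le c_0$. By \eqref{extremal}, Lemma~\ref{gram} and the Cauchy--Schwarz inequality with its case of equality,
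\begin{equation}\label{K}
K_N(x,x)=\big(1+\cO(1/N)\big)\,W(x)^2\sum_j\frac{\gamma(y_j)w_j}{(x-x_j)^2}.
\end{equation}
By \eqref{qN} and \eqref{dist}, the sum equals
\[
-\frac1{4\pi i}\oint_{\partial R_x}\frac{q_N(z)\gamma(z)}{(x-T(z))^2}\dd z .
\]
We replace $q_N$ by $q$. By \eqref{alpha} we have $q\gamma=(q\circ T)\,T'$, and the curve $T(\partial R_x)$ encloses $[-2,2]$ but not $x$. Expanding the curve to infinity, we find the main term
\[
-\frac1{4\pi i}\oint_{T(\partial R_x)}\frac{q(\xi)}{(\xi-x)^2}\dd\xi=\frac{q'(x)}2=\frac{q(x)}{x^2-4}.
\]
By Lemma~\ref{riccati}(a), $|q_N-q|\le C/(N|z-2|)$ on $\partial R_x$. In view of \eqref{dist}, the error made in the replacement is at most
\[
\frac CN\oint_{\partial R_x}\frac{|\mathrm dz|}{|z-2|\,(x-2+|z-2|)^2}\le\frac{C'}{N(x-2)^2}=C'\eps_N(x)\frac{q(x)}{x^2-4}.
\]
For the inequality, use $\oint|z-2|^{-3}|\mathrm dz|=\cO(\delta^{-2})$ if $x\le3$, and $|z-2|\ge\delta\ge c$ if $x>3$. Inserting this and Lemma~\ref{W}(b) into \eqref{K}, we arrive at
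\[
K_N(x,x)=\frac{e^{-N\eta(x)}}{2\pi(x^2-4)}\big(1+\cO(\eps_N(x))\big).\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

It remains to prove the two lemmas on Hermite polynomials. The potential $V$ plays no role here.

\begin{proof}[Proof of Lemma \ref{riccati}]
By \eqref{ode}, the quotient $q_N=v/u$ satisfies the Riccati equation
\begin{equation}\label{ric1}
(z+2)(q_N^2-q^2)=\frac2Nq_N' .
\end{equation}
Differentiating it gives
\begin{equation}\label{ric2}
2(z+2)(q_Nq_N'-qq')=\frac2Nq_N''-(q_N^2-q^2).
\end{equation}
On $(2,\infty)$ we have $q_N'>0>q_N''$ by \eqref{qN}. So $q_N^2>q^2>0$ there by \eqref{ric1}, and since $q_N(\infty)=1$ this means $q_N>q$. Now \eqref{ric2} gives $q_Nq_N'<qq'$, and hence
\[
0<q_N'(2+d)<q'(2+d)\le d^{-1/2},\qquad d>0 .
\]

Let $z\in\partial R(r,\delta)$, and put $d:=|z-2|$ and $\eps:=N^{-1}d^{-3/2}\le1/C_0$. For $s\in[-2,2]$ we have $|z-s|\ge c(2+d-s)$. Indeed, $|z-s|\ge\max\{d,2-s\}$ on the right side of the rectangle, and $|z-s|\ge r$ on the other three sides. As the $w_j$ are positive, \eqref{qN} yields
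\[
|q_N'(z)|\le Cq_N'(2+d)\le Cd^{-1/2},\qquad|q_N''(z)|\le Cd^{-1}q_N'(2+d)\le Cd^{-3/2}.
\]
On the contour, $d\le C$, $|z+2|\asymp1$, $|q|^2\asymp d$ and $|qq'|=2|z+2|^{-2}\asymp1$. Therefore \eqref{ric1} and \eqref{ric2} give
\[
q_N^2=q^2(1+\cO(\eps)),\qquad q_Nq_N'=qq'(1+\cO(\eps)).
\]
The quotient $q_N/q$ is continuous on the contour and positive at $2+\delta$. If $C_0$ is large, it follows that $q_N/q=1+\cO(\eps)$, which proves (a), and then that $q_N'/q'=1+\cO(\eps)$.

For (b), note that $H'/H=u'/u+Nz/2=\frac N2(z-(z+2)q_N)$ by \eqref{ode}, and that $q'/(2q)=\frac14\big(\frac1{z-2}-\frac1{z+2}\big)$. With \eqref{sc}, \eqref{tau} and \eqref{ric1} we obtain, on the contour,
\[
m(z):=\int\frac{\mathrm d\tau_N(s)}{z-s}=\frac{q'}{2q}-\frac N2(z+2)(q_N-q)=\frac{q'}{2q}-\frac{q_N'}{q_N+q}=\cO\Big(\frac1{Nd^{5/2}}\Big).
\]
Since $\tau_N$ has total mass zero, Cauchy's formula gives
\[
\int f\dd\tau_N=\frac1{2\pi i}\oint_{\partial R(r,\delta)}\big(f(z)-f(2)\big)m(z)\dd z .
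\]
Now use $|f(z)-f(2)|\le d\max|f'|$ and $\oint|z-2|^{-3/2}|\mathrm dz|=\cO(\delta^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quad}]
We may assume $|f|\le1$ on $D(4r)$. The function $\Psi:=\Phi/q_N=\Phi u/v$ has at most simple poles in $D(4r)$, all in $(-2,2)$. They lie at the zeros of $v$ and, if $j=k$, at $y_j$, where the residue is $-f(y_j)/(2w_j)$ by \eqref{qN}. Write $\Psi=\Pi+A$, where $\Pi$ is the sum of the principal parts and $A$ is analytic. For $y$ outside $D(r)$ and for $y$ in the interior of $D(4r)$, respectively,
\[
\Pi(y)=\frac1{2\pi i}\oint_{\partial D(r)}\frac{\Psi(z)}{y-z}\dd z,\qquad A(y)=\frac1{2\pi i}\oint_{\partial D(4r)}\frac{\Psi(z)}{z-y}\dd z .
\]
By Lemma~\ref{riccati}(a), $\Psi=\cO(1)$ on both contours. So $B:=\chi A-(1-\chi)\Pi$ and its derivative are $\cO(1)$ on $\R$. Moreover,
\[
\chi u^2\Phi=uv\,\chi\Psi=uv\,\Pi+uv\,B .
\]
The last equation in \eqref{ode} and an integration by parts give
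\[
\Big|\int_\R uvB\dd y\Big|=\frac1N\Big|\int_\R\psi_N\psi_{N-1}B'\dd y\Big|\le\frac CN .
\]

The integral of $uv\,\Pi$ can be computed exactly. Let $s$ be a zero of $v$ or of $u$. Since $h_N=h_{N-1}$, dividing that function by $y-s$ produces $\psi_{N-1}$ plus a linear combination of $\psi_0,\dots,\psi_{N-2}$. By orthonormality,
\[
\int_\R\frac{u(y)v(y)}{y-s}\dd y=\begin{cases}\phantom{-}1&\text{if }v(s)=0,\\-1&\text{if }u(s)=0.\end{cases}
\]
Thus $\int uv\,\Pi\dd y$ is the sum of all residues of $\Psi$, minus twice the residue at $y_j$ if $j=k$. That is,
\[
\int_\R uv\,\Pi\dd y=\frac1{2\pi i}\oint_{\partial D(r)}\frac{\Phi(z)}{q_N(z)}\dd z+\mathbf 1_{j=k}\frac{f(y_j)}{w_j}.
\]
By Lemma~\ref{riccati}(a), replacing $q_N$ by $q$ changes this by $\cO(1/N)$.
\end{proof}

\end{document}
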